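\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm, bottom=30mm, left=30mm, right=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture (Haagerup--St\o rmer)}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\title{\bf A short proof of the Haagerup--St\o rmer conjecture\\ on pointwise inner automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

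\begin{abstract}
Isono characterized the pointwise inner automorphisms of a type $\rm III_1$ factor with separable predual and trivial bicentralizer. We give a short proof of his four-way equivalence, using Baire's theorem and Toeplitz matrices. Beyond basic modular theory, we need only the Connes--St\o rmer transitivity theorem and standard facts about ultrapowers. The argument also proves the Haagerup--St\o rmer conjecture in general, without using the solution of Connes' bicentralizer problem.
\end{abstract}

\section{Introduction}

An automorphism $\theta$ of a von Neumann algebra $M$ acts on the predual by $\theta(\psi):=\psi\circ\theta^{-1}$. Following Haagerup and St\o rmer \cite{HS90a}, one calls $\theta$ \textit{pointwise inner} if each $\psi\in M_*^+$ is unitarily conjugate to $\theta(\psi)$. Inner automorphisms have this property, and so do modular automorphisms. Haagerup and St\o rmer determined the pointwise inner automorphisms of all factors with separable predual outside type $\rm III_1$ \cite{HS90a,HS90b}, and they predicted the answer in the remaining case.

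\begin{conj}
On a type $\rm III_1$ factor with separable predual, every pointwise inner automorphism is an inner perturbation of a modular automorphism.
\end{conj}

This was verified for the injective factor in \cite{HS94} and for many almost periodic factors in \cite{HI22}. Isono \cite{Is24} then proved it whenever the bicentralizer is trivial. By \cite{Ha87}, this hypothesis means that some faithful normal state $\varphi$ has an irreducible centralizer, that is, $M_\varphi'\cap M=\C$. Houdayer and Marrakchi \cite{HM26} recently showed that the bicentralizer is always trivial, and the two results together settle the conjecture.

We give a direct proof of the following theorem. Its last assertion is \cite[Theorem A]{Is24}.

\begin{thmA}\label{thmA}
Let $M$ be a type $\rm III_1$ factor with separable predual, $\varphi$ a faithful normal state on $M$, and $\omega$ a free ultrafilter on $\N$. Consider the following properties of $\theta\in\Aut(M)$.
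\begin{enumerate}
\item[$(1)$] $\theta$ is pointwise inner.
\item[$(2)$] Whenever $\psi$ is a faithful normal state with $M_\psi'\cap M=\C$, some $u\in\U(M)$ satisfies $\theta=\Ad(u)$ on $M_\psi$.
\item[$(3)$] Some $u\in\U(M)$ satisfies $\theta^\omega=\Ad(u)$ on $(M^\omega)_{\varphi^\omega}$.
\item[$(4)$] $\theta=\Ad(u)\circ\sigma_t^\varphi$ for some $u\in\U(M)$ and $t\in\R$.
\end{enumerate}
Then $(1)$ and $(4)$ are equivalent, and they imply $(2)$ and $(3)$. If $M_\varphi'\cap M=\C$, then all four properties are equivalent.
\end{thmA}

The first assertion puts no condition on $\varphi$, so the next statement follows without appeal to \cite{HM26}.

\begin{corA}
The Haagerup--St\o rmer conjecture is true.
\end{corA}

The proof in \cite{Is24} runs through (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4). The first step uses measurable selection, Popa's intertwining theory in the continuous core, and a construction of $\mathcal G$-singular masas. The second uses \cite[Theorem C]{AHHM20}, and the third uses Marrakchi's theorem on relative bicentralizers of regular inclusions \cite{Ma23}. None of these tools is needed below.

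We pass from (1) to (3) directly. By Baire's theorem, all states near $\varphi$ are intertwined with their images under $\theta$ by elements close to one fixed element. We test this on the states $h\varphi h$, where $h$ almost commutes with $\varphi$. This shows that $\theta^\omega$ is uniformly close to an inner automorphism on the $\rm II_1$ factor $(M^\omega)_{\varphi^\omega}$, and averaging gives (3). The same lemma gives (2)$\Rightarrow$(3), once Baire's nested balls are chosen so that the limit state has an irreducible centralizer. For (3)$\Rightarrow$(4), we encode an arbitrary $x\in M$ in a Toeplitz matrix made from the Fourier coefficients of $t\mapsto\sigma^\varphi_t(x)$ on a long interval. This matrix is bounded and almost commutes with $\varphi^\omega$, so (3) applies to it.

Several ideas come from earlier work. Isono already compares the implementing unitaries of nearby states, by applying Lusin's theorem along a curve of states. Our category argument in the state space, including the use of weak compactness, is close to that of Marrakchi and Vaes \cite{MV23}. The averaging step is familiar from Christensen's perturbation theory \cite{Ch77}. Lemma \ref{lem-popa} is due to Popa \cite{Po81}, and Lemma \ref{lem-baire} is an inductive construction in the style of \cite{Po81,Ha87,AHHM20}.

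Shifting modular frequencies by eigenoperators in $M^\omega$ is the idea behind the bicentralizer flow of \cite{AHHM20}. In fact, Proposition \ref{prop-modular} could also be deduced from Marrakchi's description of the eigenvectors of that flow \cite[Theorem C]{Ma26}. Our Toeplitz matrix is a discrete, truncated version of the embedding of $M$ into the centralizer of a dominant weight \cite{CT77}. Bounded elements of narrow modular spectrum are also constructed, for a different purpose, in \cite{OA26}.

\section{Preliminaries}

Throughout, $M$, $\varphi$ and $\omega$ are as in Theorem \ref{thmA}. We assume $M_\varphi'\cap M=\C$ only where we say so. We write $x\psi y:=\psi(y\,\cdot\,x)$ and $\|x\|_\psi:=\psi(x^*x)^{1/2}$. The normal states on $M$ form a complete metric space $\cS$ for the norm distance, and
\begin{equation}\label{eq-compare}
\|x\|_\psi^2\leq\|x\|_{\psi'}^2+\|x\|^2\,\|\psi-\psi'\|\qquad(x\in M,\ \psi,\psi'\in\cS).
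\end{equation}
A \textit{matrix algebra} in $M$ is a unital $*$-subalgebra $F\cong\mathbb M_m(\C)$. We put $E_{F'}(x):=\int_{\U(F)}vxv^*\,dv$, and we let $\cS_F\subset\cS$ be the set of states invariant under $\Ad\U(F)$.

\subsection*{Modular theory and averaging}

We use \cite{Ta03} for modular theory. We first recall why (4) implies (1) and (2). Given $\psi\in M_*^+$ with support $p$, the functional $\widetilde\psi:=\psi+p^\perp\varphi p^\perp$ is faithful, and $\sigma_t^{\widetilde\psi}$ preserves $\psi$. By Connes' cocycle theorem, $\sigma^\varphi_t$ is an inner perturbation of $\sigma_t^{\widetilde\psi}$. This gives (1). It also gives (2), since $\sigma_t^\psi$ fixes $M_\psi$ pointwise when $\psi$ is faithful.

Let $\psi$ be a faithful normal state on a von Neumann algebra $P$. For $u,v\in\U(P_\psi)$, the map $x\mapsto uxv^*$ is isometric for $\|\cdot\|_\psi$. Given a group of such maps, the $\|\cdot\|_\psi$-closed convex hull of an orbit is a bounded subset of $P$, and its element of minimal $\|\cdot\|_\psi$-norm is a fixed point. We call this \textit{averaging}.

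\begin{lem}\label{lem-state}
Let $\psi\in\cS$ be faithful with $M_\psi'\cap M=\C$. If $\theta\in\Aut(M)$ agrees with $\Ad(u)$ on $M_\psi$ for some $u\in\U(M)$, then $\theta(\psi)=u\psi u^*$.
\end{lem}
\begin{proof}
We may assume $u=1$. For $x\in M$, the normal state $\theta(\psi)$ is then constant on $\{vxv^*\mid v\in\U(M_\psi)\}$. By averaging, the closed convex hull of this set contains $\psi(x)1$. Hence $\theta(\psi)(x)=\psi(x)$.
\end{proof}

The next lemma is a quantitative form of a standard fact.

\begin{lem}\label{lem-almost}
Let $\psi$ be a faithful normal state on a von Neumann algebra $P$. For $y=y^*\in P$,
$$\|y\psi-\psi y\|^2\leq4\int_\R\|\sigma_r^\psi(y)-y\|_\psi^2\,\frac{dr}{\pi(1+r^2)}.$$
\end{lem}
\begin{proof}
Work in the standard form, with $\xi=\psi^{1/2}$. For $z\in P$ we have
$$\psi(zy)-\psi(yz)=\langle z(y\xi-\xi y),\xi\rangle+\langle z\xi,\xi y-y\xi\rangle,$$
so $\|y\psi-\psi y\|\leq2\|y\xi-\xi y\|$. Let $\mu$ be the spectral measure of $\log\Delta$ at $y\xi$. From $\xi y=Jy\xi=\Delta^{1/2}y\xi$ and $J\Delta J=\Delta^{-1}$, we get $d\mu(-s)=e^s\,d\mu(s)$. Therefore
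$$\|y\xi-\xi y\|^2=\int_\R(1-e^{s/2})^2\,d\mu=2\int_{s<0}(1-e^{s/2})^2\,d\mu\leq\int_\R(2-2e^{-|s|})\,d\mu.$$
Finally, $\|\sigma^\psi_r(y)-y\|_\psi^2=\int(2-2\cos rs)\,d\mu(s)$ and $\int\frac{\cos rs}{\pi(1+r^2)}\,dr=e^{-|s|}$.
\end{proof}

\subsection*{Transitivity and ultrapowers}

Let $M^\omega\supset M$ be the Ocneanu ultrapower. We write
$$\Phi:=\varphi^\omega,\qquad N:=(M^\omega)_\Phi,\qquad\Theta:=\theta^\omega\quad\text{for }\theta\in\Aut(M).$$
The state $\tau:=\Phi|_N$ is a trace, whose $L^2$-norm we denote by $\|\cdot\|_2$, and $M_\varphi\subset N$. If $\theta(\varphi)=\varphi$, then $\Theta$ preserves $\Phi$ and $N$. We quote the following two theorems.

\begin{thm}[{\cite[Theorem 4]{CS78}}]\label{thm-CS}
On a type $\rm III_1$ factor with separable predual, the unitary orbit of any normal state is norm dense in the set of normal states.
\end{thm}

\begin{thm}[{\cite[Theorems 4.1 and 4.20, Proposition 4.24, Lemma 4.36]{AH14}}]\label{thm-AH}\leavevmode
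\begin{enumerate}
\item[\rm(a)] $\sigma_t^\Phi=(\sigma_t^\varphi)^\omega$ for all $t\in\R$.
\item[\rm(b)] If $(x_n)_n$ represents $x\in M^\omega$, then $\|x\Phi-\Phi x\|=\lim_{n\to\omega}\|x_n\varphi-\varphi x_n\|$. Every bounded sequence for which this limit is zero represents an element of $N$.
\item[\rm(c)] Any two faithful normal states on $M^\omega$ are unitarily conjugate, and $N$ is a $\rm II_1$ factor.
\end{enumerate}
\end{thm}

Part (c) is the ultrapower form of Theorem \ref{thm-CS}. Part (a) shows that (4) implies (3). Note also that each of (1)--(4) is unchanged when $\theta$ is composed with an inner automorphism.

\section{Proof of Theorem \ref{thmA}: (1)$\Rightarrow$(3)}\label{sec-13}

Fix $\theta\in\Aut(M)$. For $b\in\U(M)$ and $\varepsilon>0$, define
$$K(b,\varepsilon):=\{\psi\in\cS\mid a\psi=\theta(\psi)a\text{ and }\|a-b\|_\psi\leq\varepsilon\text{ for some contraction }a\in M\}.$$
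Fix a strongly dense sequence $(b_j)_j$ in $\U(M)$.

\begin{lem}\label{lem-closed}
The set $K(b,\varepsilon)$ is closed, and $w^*K(b,\varepsilon)w=K(\theta(w)^*bw,\varepsilon)$ for $w\in\U(M)$. If $\psi\in\cS$ is unitarily conjugate to $\theta(\psi)$, then $\psi\in\bigcup_jK(b_j,\varepsilon)$.
\end{lem}
\begin{proof}
Suppose that $\psi_n\in K(b,\varepsilon)$, with witnesses $a_n$, and that $\psi_n\to\psi$. Then $\|a_n\psi-\theta(\psi)a_n\|\to0$, and $\limsup_n\|a_n-b\|_\psi\leq\varepsilon$ by \eqref{eq-compare}. So any $\sigma$-weak cluster point of $(a_n)_n$ is a witness for $\psi$. For the second assertion, replace a witness $a$ by $\theta(w)^*aw$. For the third, a unitary $u$ with $\theta(\psi)=u\psi u^*$ is a witness as soon as $\|u-b_j\|_\psi\leq\varepsilon$.
\end{proof}

The next lemma is used both here and in Section \ref{sec-23}. In this section only the case $F=\C$ is needed.

\begin{lem}\label{lem-key}
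Assume that $\theta(\varphi)=\varphi$. Suppose that for every $\varepsilon>0$ there are $b\in\U(M)$ and a matrix algebra $F\subset M_\varphi$, fixed pointwise by $\theta$, such that $K(b,\varepsilon)$ contains a neighborhood of $\varphi$ in $\cS_F$. Then $\Theta=\Ad(u)$ on $N$ for some $u\in\U(M_\varphi)$.
\end{lem}
\begin{proof}
Take $0<\varepsilon<1/7$ and corresponding $b$ and $F$. Put $Q:=F'\cap N$. Let $a$ be a witness for $\varphi\in K(b,\varepsilon)$. Since $\theta(\varphi)=\varphi$, we have $a\in M_\varphi$. Also $\|a\|_2\geq1-\varepsilon$. We first show that
\begin{equation}\label{eq-uniform}
\|\Theta(v)a-av\|_2\leq6\varepsilon\qquad\text{for all }v\in\U(Q).
\end{equation}

Write $v=e^{\ri k}$ with $k=k^*\in Q$, and represent $k$ by a bounded sequence of self-adjoint elements $k_n\in M$. After applying $E_{F'}$, we may assume $k_n\in F'\cap M$. For $\delta>0$, put
$$h_n:=e^{\delta k_n},\qquad h:=e^{\delta k}\in Q,\qquad\psi_n:=\varphi(h_n^2)^{-1}\,h_n\varphi h_n\in\cS_F.$$
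Choose $\delta$ so small that $\psi_n\in K(b,\varepsilon)$ and $\|\psi_n-\varphi\|\leq\varepsilon^2/2$ for all $n$. Let $a_n$ be a witness for $\psi_n$. Then $\|a_n-b\|_\varphi\leq2\varepsilon$ by \eqref{eq-compare}, so $\|a_n-a\|_\varphi\leq3\varepsilon$.

By the Cauchy--Schwarz inequality, there is a vector $d\in L^2(N,\tau)$ such that
$$\tau(xd)=\lim_{n\to\omega}\varphi(x_na_n)\qquad\text{whenever $(x_n)_n$ represents $x\in N$},$$
and it satisfies $\|d-a\|_2\leq3\varepsilon$. Evaluating the identity $a_n\psi_n=\theta(\psi_n)a_n$ at $x_n$ gives
$$\varphi(h_nx_na_nh_n)=\varphi(\theta(h_n)a_nx_n\theta(h_n)).$$
The sequences $(h_n)_n$ and $(x_n\theta(h_n))_n$ represent elements of $N$. By Theorem \ref{thm-AH}(b), we may move them from the right end to the left end when we take the limit along $\omega$. We obtain $\tau(h^2xd)=\tau(x\Theta(h^2)d)$ for all $x\in N$, that is, $dh^2=\Theta(h^2)d$. As $v$ is a continuous function of $h^2$, it follows that $dv=\Theta(v)d$. Together with $\|d-a\|_2\leq3\varepsilon$, this proves \eqref{eq-uniform}.

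By averaging the elements $\Theta(v)av^*$ over $v\in\U(Q)$, we find $c\in N$ with
$$\Theta(x)c=cx\quad(x\in Q),\qquad\|a-c\|_2\leq6\varepsilon\leq7\varepsilon\|a\|_2.$$
Let $(e_{ij})_{i,j=1}^m$ be matrix units for $F$. Each $y\in N=F\otimes Q$ has entries $y_{ij}:=\sum_le_{li}ye_{jl}\in Q$, and $\sum_{i,j}\|y_{ij}\|_2^2=m\|y\|_2^2$. The entries of $a$ lie in $M_\varphi$. Since $\Theta$ fixes $F$ pointwise, the entries of $c$ lie in
$$I:=\{y\in N\mid\Theta(x)y=yx\text{ for all }x\in N\}.$$
For some pair $(i,j)$ we have $a_{ij}\neq0$ and $\|a_{ij}-c_{ij}\|_2\leq7\varepsilon\|a_{ij}\|_2$. In particular $c_{ij}\neq0$.

Since $N$ is a factor, $I^*I$ and $II^*$ consist of scalars. Thus $I=\C u$ for a unitary $u\in N$, which we may choose independently of $\varepsilon$. The last estimate shows that $u$ is within $\|\cdot\|_2$-distance $7\varepsilon/(1-7\varepsilon)$ of $M_\varphi$. Letting $\varepsilon\to0$, we get $u\in M_\varphi$.
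\end{proof}

\begin{proof}[{\bf Proof of (1)$\Rightarrow$(3)}]
After an inner perturbation, we may assume $\theta(\varphi)=\varphi$. Let $\varepsilon>0$. By Lemma \ref{lem-closed}, the closed sets $K(b_j,\varepsilon)$ cover $\cS$. By Baire's theorem, one of them has nonempty interior. By Theorem \ref{thm-CS}, this interior contains $w\varphi w^*$ for some $w\in\U(M)$. Then $K(\theta(w)^*b_jw,\varepsilon)$ is a neighborhood of $\varphi$, so Lemma \ref{lem-key} applies with $F=\C$.
\end{proof}

Since Lemma \ref{lem-key} produces a unitary in $M_\varphi$, we have proved slightly more than (3):
\begin{equation}\label{eq-strong}
\text{some inner perturbation of $\theta$ preserves $\varphi$ and acts trivially on $N$.}
\end{equation}

\section{Proof of Theorem \ref{thmA}: (2)$\Rightarrow$(3)}\label{sec-23}

In this section we assume $M_\varphi'\cap M=\C$, so $M_\varphi$ is a $\rm II_1$ factor. Property (2) concerns only states with irreducible centralizer, and we need a version of Baire's theorem for them. It relies on Popa's lemma, whose short proof we include.

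\begin{lem}[\cite{Po81}]\label{lem-popa}
Let $F\subset M_\varphi$ be a matrix algebra, $x\in M$ and $\varepsilon>0$. There is a matrix algebra $G$ with $F\subset G\subset M_\varphi$ and $\|E_{G'}(x)-\varphi(x)1\|_\varphi\leq\varepsilon$.
\end{lem}
\begin{proof}
We may assume that $\varphi(x)=0$ and that $y:=E_{F'}(x)\neq0$. Consider the $\rm II_1$ factor $Q:=F'\cap M_\varphi$. Only scalars commute with both $F$ and $Q$. So by averaging, $0$ is in the closed convex hull of $\{vyv^*\mid v\in\U(Q)\}$. Hence $\|[v,y]\|_\varphi=\|vyv^*-y\|_\varphi\geq\|y\|_\varphi$ for some $v\in\U(Q)$.

Write $v=\sum_{k=0}^3\ri^kh_k$ with $0\leq h_k\leq1$ in $Q$. Each $h_k$ is a strong limit of convex combinations of projections of rational trace. So one such projection $p\in Q$ satisfies $\|[p,y]\|_\varphi\geq\|y\|_\varphi/5$. It lies in a matrix algebra of $Q$, which together with $F$ generates a matrix algebra $G\subset M_\varphi$. Then
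$$\|E_{G'}(x)\|_\varphi^2\leq\|pyp+p^\perp yp^\perp\|_\varphi^2=\|y\|_\varphi^2-\|[p,y]\|_\varphi^2\leq\tfrac{24}{25}\,\|E_{F'}(x)\|_\varphi^2.$$
Repeating this step finitely many times proves the lemma.
\end{proof}

\begin{lem}\label{lem-baire}
Let $K_1,K_2,\ldots$ be closed subsets of $\cS$ whose union contains every faithful $\psi\in\cS$ with $M_\psi'\cap M=\C$. Then there are $j\geq1$, $w\in\U(M)$ and a matrix algebra $F\subset M_\varphi$ such that $w^*K_jw$ contains a neighborhood of $\varphi$ in $\cS_F$.
\end{lem}
\begin{proof}
Suppose not. By $\sigma$-weak compactness, the sets
$$L_n:=\{\psi\in\cS\mid\psi(x)=0\text{ for some }0\leq x\leq1\text{ with }\varphi(x)\geq1/n\}$$
are closed. Their union is the set of nonfaithful states. Fix a sequence $(x_n)_n$ of contractions such that every contraction in $M$ is the strong limit of a subsequence.

Starting from $w_0=1$, $F_0=\C$ and $B_0=\cS$, we construct unitaries $w_n$, increasing matrix algebras $F_n\subset M_\varphi$ and decreasing closed balls $B_n\subset\cS$. With $\psi_n:=w_n\varphi w_n^*$ and $G_n:=w_nF_nw_n^*$, they will satisfy the following for $n\geq1$:
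\begin{enumerate}
\item[(i)] $B_n$ has center $\psi_n$ and radius in $(0,1/n]$, and it is disjoint from $K_n\cup L_n$;
\item[(ii)] $G_{n-1}\subset G_n$ and $\|E_{G_n'}(x_n)-\psi_n(x_n)1\|_{\psi_n}\leq1/n$.
\end{enumerate}
Suppose that step $n-1$ is done, and write $w=w_{n-1}$ and $F=F_{n-1}$. The set
$$\{\psi\in\cS_F\mid w\psi w^*\in\operatorname{int}(B_{n-1})\setminus K_n\}$$
is open in $\cS_F$, and it is nonempty by our assumption. The elements of $\cS_F$ are the products of the trace of $F$ with the normal states of the type $\rm III_1$ factor $F'\cap M$. So by Theorem \ref{thm-CS}, this open set contains $v\varphi v^*$ for some $v\in\U(F'\cap M)$. Put $w_n:=wv$. Since $\psi_n$ is faithful, a small ball $B_n\subset B_{n-1}$ satisfies (i). Lemma \ref{lem-popa}, applied to $w_n^*x_nw_n$, gives $F_n\supset F$ satisfying the estimate in (ii). Finally, $G_{n-1}=w_nFw_n^*\subset G_n$ because $v$ commutes with $F$.

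By (i), $\psi_n$ converges to a faithful state $\psi$ that lies in no $K_n$. We have $G_n\subset M_{\psi_m}$ for $m\geq n$, and hence $G_n\subset M_\psi$. Let $x\in M_\psi'\cap M$ be a contraction. The map $E_{G_n'}$ fixes $x$ and is contractive for $\|\cdot\|_\psi$. So (ii) and \eqref{eq-compare} give
$$\|x-\psi_n(x_n)1\|_\psi\leq\|x-x_n\|_\psi+(n^{-2}+4n^{-1})^{1/2}.$$
The right side tends to $0$ along a subsequence, so $x$ is a scalar. Thus $M_\psi'\cap M=\C$, which contradicts the hypothesis on $\bigcup_nK_n$.
\end{proof}

\begin{proof}[{\bf Proof of (2)$\Rightarrow$(3)}]
After an inner perturbation, $\theta$ fixes $M_\varphi$ pointwise. Then $\theta(\varphi)=\varphi$ by Lemma \ref{lem-state}. Let $\varepsilon>0$. By (2) and Lemmas \ref{lem-state} and \ref{lem-closed}, we can apply Lemma \ref{lem-baire} to the sets $K_j:=K(b_j,\varepsilon)$. It gives $j$, $w$ and $F\subset M_\varphi$ such that $K(\theta(w)^*b_jw,\varepsilon)$ contains a neighborhood of $\varphi$ in $\cS_F$. Now apply Lemma \ref{lem-key}.
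\end{proof}

\section{Proof of Theorem \ref{thmA}: (3)$\Rightarrow$(4)}

In the next proposition, $M_\varphi$ is again arbitrary. We write $\sigma$ for both $\sigma^\varphi$ and $\sigma^\Phi$.

\begin{prop}\label{prop-modular}
If $\theta(\varphi)=\varphi$ and $\Theta$ fixes $N$ pointwise, then $\theta=\sigma_t$ for some $t\in\R$.
\end{prop}
\begin{proof}
The hypothesis has the following uniform version: for every $\varepsilon>0$ there is $\delta>0$ such that all contractions $y\in M^\omega$ satisfy
\begin{equation}\label{eq-cont}
\|y\Phi-\Phi y\|<\delta\quad\Longrightarrow\quad\|\Theta(y)-y\|_\Phi\leq\varepsilon.
\end{equation}
Indeed, this holds for $y\in M$, since a sequence of counterexamples with $\delta=1/n$ would represent an element of $N$ not fixed by $\Theta$. It extends to $y\in M^\omega$ by representing $y$ by contractions and using Theorem \ref{thm-AH}(b).

\medskip
\noindent\textit{Step 1: reduction to the case where $\Theta$ fixes the eigenoperators.}
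For $0<\lambda\leq1$, put
$$D_\lambda:=\{x\in M^\omega\mid\Phi x=\lambda x\Phi\}=\{x\in M^\omega\mid\sigma_r(x)=\lambda^{\ri r}x\text{ for all }r\in\R\}.$$
Given $0<\lambda<1$, put $\rho_k:=(1-\lambda)\lambda^k$ for $k\geq0$. Choose isometries $v_k\in M^\omega$ with $\sum_kv_kv_k^*=1$. The faithful normal state $\sum_k\rho_kv_k\Phi v_k^*$ is unitarily conjugate to $\Phi$ by Theorem \ref{thm-AH}(c). After multiplying all $v_k$ on the left by one unitary, we therefore have
\begin{equation}\label{eq-isometries}
\sum_{k\geq0}v_kv_k^*=1,\qquad\Phi=\sum_{k\geq0}\rho_k\,v_k\Phi v_k^*,\qquad\text{and hence}\quad v_k\in D_{\rho_k}.
\end{equation}
Since $\rho_0$ can be any number in $(0,1)$, every $D_\lambda$ contains an isometry.

Let $v\in D_\lambda$ be an isometry. As $\Theta$ preserves $\Phi$, the element $z:=v^*\Theta(v)$ lies in $N$. For $x\in D_\lambda$ we have $xv^*\in N$, so $\Theta(x)=\Theta(xv^*)\Theta(v)=xz$. Taking $x=va$ with $a\in N$ gives $vaz=\Theta(v)a=vza$. Thus $z$ is central in $N$, and $\Theta$ acts on $D_\lambda$ by a scalar $\chi(\lambda)$ of modulus one.

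Multiplying isometries shows that $\chi(\lambda\lambda')=\chi(\lambda)\chi(\lambda')$. Moreover $\|v\Phi-\Phi v\|\leq1-\lambda$, so \eqref{eq-cont} gives $\chi(\lambda)\to1$ as $\lambda\to1$. Hence $\chi(\lambda)=\lambda^{\ri t}$ for some $t\in\R$. Replacing $\theta$ by $\sigma_{-t}\circ\theta$, we may assume that $\Theta$ fixes every $D_\lambda$ pointwise. We will show that $\theta$ is now the identity.

\medskip
\noindent\textit{Step 2: Toeplitz matrices.}
Let $T\geq\pi$, and take $(v_k)_k$ as in \eqref{eq-isometries} with $\lambda=e^{-2\pi/T}$. For a bounded, piecewise $*$-strongly continuous function $f\colon\R/T\Z\to M$, define
$$\widehat f(j):=\frac1T\int_0^Te^{-2\pi\ri jt/T}f(t)\,dt,\qquad\Gamma(f):=\sum_{k,l\geq0}v_k\,\widehat f(k-l)\,v_l^*\in M^\omega.$$
Here the $v_k$ identify $M^\omega\ovt\mathbb B(\ell^2)$ with $M^\omega$, and the matrix $[\widehat f(k-l)]_{k,l\geq0}$ is a compression of multiplication by $f$ on $L^2(\R/T\Z)\otimes L^2(M)$. So $\Gamma(f)$ is well defined, $\|\Gamma(f)\|\leq\sup_t\|f(t)\|$, and $\Gamma(f)^*=\Gamma(f^*)$.

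We have $\Theta(v_k)=v_k$ and $\sigma_r(v_k)=\rho_k^{\ri r}v_k$, where $(\rho_k/\rho_l)^{\ri r}=e^{-2\pi\ri(k-l)r/T}$. It follows that
\begin{equation}\label{eq-covariance}
\Theta(\Gamma(f))=\Gamma(\theta\circ f),\qquad\sigma_r(\Gamma(f))=\Gamma(f_r),\quad\text{where }f_r(t):=\sigma_r(f(t-r)).
\end{equation}
By \eqref{eq-isometries} and Parseval's identity,
\begin{equation}\label{eq-norm}
\|\Gamma(f)\|_\Phi^2=\sum_{k,l\geq0}\rho_l\|\widehat f(k-l)\|_\varphi^2=\sum_{j\in\Z}\min(1,e^{2\pi j/T})\,\|\widehat f(j)\|_\varphi^2\leq\frac1T\int_0^T\|f(t)\|_\varphi^2\,dt.
\end{equation}

\medskip
\noindent\textit{Step 3: $\theta$ is the identity.}
Let $x\in M$ be a self-adjoint contraction. Put $f(t):=\sigma_t(x)$ for $0\leq t<T$, extend $f$ periodically, and consider the self-adjoint contraction $y_T:=\Gamma(f)$. We have $f_r(t)=f(t)$ when both $t$ and $t-r$ lie in $[0,T)$. So $f_r=f$ outside a set of measure at most $|r|$ in $\R/T\Z$. By \eqref{eq-covariance} and \eqref{eq-norm},
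$$\|\sigma_r(y_T)-y_T\|_\Phi^2\leq4\min(1,|r|/T).$$
Lemma \ref{lem-almost} and dominated convergence give $\|y_T\Phi-\Phi y_T\|\to0$ as $T\to\infty$. By \eqref{eq-cont},
\begin{equation}\label{eq-limit}
\lim_{T\to\infty}\|\Theta(y_T)-y_T\|_\Phi=0.
\end{equation}

On the other hand, $\theta$ commutes with $\sigma$. So \eqref{eq-covariance} gives $\Theta(y_T)-y_T=\Gamma(g)$, where $g(t):=\sigma_t(\theta(x)-x)$ for $0\leq t<T$. Let $\mu$ be the spectral measure of $\log\Delta_\varphi$ at the vector $(\theta(x)-x)\varphi^{1/2}$. It does not depend on $T$, and
$$\|\widehat g(j)\|_\varphi^2=\int_\R\Big|\frac1T\int_0^Te^{\ri(s-2\pi j/T)t}\,dt\Big|^2d\mu(s)=\int_\R\Big(\frac{\sin(Ts/2-\pi j)}{Ts/2-\pi j}\Big)^2d\mu(s).$$
For each $s\in\R$ there is $j\in\Z$ with $|s-2\pi j/T|\leq\pi/T\leq1$. For this $j$, the last integrand is at least $4/\pi^2$, and $e^{2\pi j/T}\geq e^{s-1}$. The equality in \eqref{eq-norm} therefore yields
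$$\|\Theta(y_T)-y_T\|_\Phi^2\geq\frac4{\pi^2}\int_\R\min(1,e^{s-1})\,d\mu(s)\qquad\text{for all }T\geq\pi.$$
Comparing with \eqref{eq-limit}, we conclude that $\mu=0$. Hence $\theta(x)=x$.
\end{proof}

\begin{proof}[{\bf End of the proof of Theorem \ref{thmA}}]
We saw in the preliminaries that (4) implies (1), (2) and (3). In Section \ref{sec-13} we showed that (1) implies \eqref{eq-strong}, and Proposition \ref{prop-modular} shows that \eqref{eq-strong} implies (4). This proves the first assertion.

Now assume $M_\varphi'\cap M=\C$. By Section \ref{sec-23}, (2) implies (3). If (3) holds, then $\theta=\Ad(u)$ on $M_\varphi\subset N$, so $\theta(\varphi)=u\varphi u^*$ by Lemma \ref{lem-state}. Proposition \ref{prop-modular} applies to $\Ad(u^*)\circ\theta$ and gives (4).
\end{proof}

\end{document}
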